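\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vecone}{\mathbf 1}
\DeclareMathOperator{\conv}{conv}

\title{Nonlinear matroid intersection by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berstein, Lee, Onn and Weismantel proved that an arbitrary function $f(Wx)$,
where $W$ is a unary-encoded matrix with a fixed number of rows, can be
optimized in randomized polynomial time over the common bases of two vectorial
matroids. We give a simpler proof. The algorithm selects a nonzero digit of a
random integer determinant, and deletes elements for as long as that digit
stays nonzero. A one-line count shows that it can stop only at a common base.
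There is no interpolation, no isolating lemma, and no sequence of subproblems
that must all be solved correctly.

We also prove the three deterministic theorems of the same paper, without
fibers, convex-hull computations or Carath\'eodory's theorem.
\end{abstract}

\section*{Introduction}

The subject of this note is the problem
\[
\text{maximize or minimize } f(Wx) \text{ over } x\in\calF,
\]
where $\calF\subset\Z^n_+$ is finite and nonempty, $W\in\Z^{d\times n}$, and
$f$ is accessed through a comparison oracle, which tells whether
$f(u)\le f(v)$. Berstein, Lee, Onn and Weismantel \cite{BLOW} proved four
theorems about it. We take the main one to be their Theorem~4, on nonlinear
matroid intersection, which gives the paper its title.

For matroid intersection, a determinant with random entries reveals the
optimal weight. It then remains to find a base of that weight. The usual method
asks, element by element, whether a solution survives a deletion. Cancellation
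can make an answer wrong, so the errors must be controlled throughout the
search. Our observation is that cancellation during the search is harmless. A
sum of integers indexed by the $r$-subsets of a larger set cannot be nonzero
and yet vanish upon the deletion of each single element.

We list the results together with the earlier work closest to each.

\begin{enumerate}
\item[] ({\bf Theorem \ref{main}}; Theorem 4 of \cite{BLOW})
\emph{For fixed $d$ and unary $W$, any $f$ can be optimized over the common
bases of two vectorial matroids in randomized polynomial time.}
\begin{itemize}
\item The determinant is the one used in \cite{BLOW}, and the method goes back
to the exact-weight algorithms of \cite{MVV,CGM}. The proof in \cite{BLOW},
which extends \cite{BO}, interpolates on the moment curve and reduces the
problem to $n+1$ optimization subproblems, with rank tests and new random
numbers for each. The recent treatment in \cite{HIMOS} likewise calls a
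randomized decision algorithm for each element. The method of \cite{MVV} avoids
such calls at the price of an additional random weighting and the isolating
lemma. Identity \eqref{count} below replaces each of these search arguments.
\item The closest argument is that of Sato and Yamaguchi \cite[\S3.2]{SY}, who
already keep one random substitution and maintain a nonzero coefficient. For
$0/1$-weighted matchings, they expand a Pfaffian at each vertex to fix the
weight used there, and finish with an unweighted matching algorithm. They also
treat linear matroid parity. Our search needs neither an expansion nor a
finishing algorithm: it uses only that all bases have the same size.
\item The ingredients are classical. Packing numbers into digits is Kronecker
substitution, our probability estimate is the multilinear case of Schwartz's
lemma \cite{Sch}, and \eqref{count} is a form of Euler's identity for
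homogeneous polynomials. What we believe to be new is the use of
\eqref{count} as the whole justification of the search. We claim no gain in
speed.
\end{itemize}

\item[] ({\bf Theorem \ref{quasi}}; Theorem 1 of \cite{BLOW})
\emph{For fixed $d$ and generalized unary $W$, a quasiconvex $f$ can be
maximized over a well-described set in polynomial time.}
\begin{itemize}
\item The proof in \cite{BLOW} tests fibers of $W$, computes a convex hull, and
lifts a vertex. Reduction to a list of linear problems appears in
\cite{ORoth,ORoz}, where the list comes from edge directions. We just try all
small integer objectives.
\end{itemize}

\item[] ({\bf Theorems \ref{ray} and \ref{norm}}; Theorems 3 and 2 of
\cite{BLOW}) \emph{For nonnegative $W$, ray-concave minimization and norm
maximization admit efficient approximation algorithms.}
\begin{itemize}
\item For the first we use the weighted-sum argument known in multiobjective
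approximation; see \cite{BRTV,DNNS}. The proof of the second is that of
\cite{BLOW}, and is included only for completeness.
\end{itemize}
\end{enumerate}

For matroids and polyhedra we refer to \cite{Schrijver}. In \S\ref{sec:random}
we prove the main theorem. In \S\ref{sec:det}, which is independent of
\S\ref{sec:random}, we prove the other three.

\section{Randomized algorithm for common bases}\label{sec:random}

As in \cite{BLOW}, the two matroids on $N:=\{1,\dots,n\}$ are given by integer
matrices $M_1,M_2\in\Z^{r\times n}$ of rank $r\ge1$, and are assumed to have a
common base. Throughout this section, $B$ denotes an $r$-subset of $N$. Let
$M_i^B$ consist of the columns of $M_i$ indexed by $B$, and put
\[
c_B:=\det M_1^B\cdot\det M_2^B,\qquad W(B):=\sum_{j\in B}W_{\cdot j}.
\]
The common bases are the sets $B$ with $c_B\ne0$, and we seek one that
optimizes $f(W(B))$.

We use two textbook facts. The determinant of an integer matrix is computable
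in time polynomial in the binary length of the matrix \cite{Edm}. For diagonal
$D$, the Cauchy--Binet formula states that
\begin{equation}\label{CB}
\det(M_1DM_2^\top)=\sum_B c_B\prod_{j\in B}D_{jj}.
\end{equation}

\subsection{Digits}

We first pack the $d$ weights into one. Let $\omega:=\max|W_{ij}|$ and
$K:=2r\omega+2$, and put
\[
w_j:=\sum_{i=1}^d(W_{ij}+\omega)K^{i-1},\qquad w(B):=\sum_{j\in B}w_j.
\]
Then $0\le w(B)<K^d$, and the base-$K$ digits of $w(B)$ are the entries of
$W(B)+r\omega\vecone$. Thus $W(B)=u(w(B))$, where $u(k)$ is the vector of the
$d$ base-$K$ digits of $k$, each decreased by $r\omega$.

For $a\in\{1,\dots,2n\}^n$, $T\subseteq N$ and $0\le k<K^d$, define
\[
g_k(T):=\sum_{B\subseteq T,\ w(B)=k}c_B\prod_{j\in B}a_j.
\]

\begin{lemma}\label{digits}
For fixed $d$, given $a$ and $T$, all the numbers $g_k(T)$ can be computed in
time polynomial in $n$, $\omega$ and the binary length of $M_1,M_2$.
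\end{lemma}

\begin{proof}
If $\mu$ is the largest absolute value of an entry of $M_1$ or $M_2$, then
$|g_k(T)|\le H:=n^r(r!\mu^r)^2(2n)^r$. Put $Q:=2H+1$, and apply \eqref{CB} with
$D_{jj}:=a_jQ^{w_j}$ for $j\in T$ and $D_{jj}:=0$ otherwise:
\[
\det(M_1DM_2^\top)=\sum_k g_k(T)\,Q^k.
\]
The matrix entries have $O(K^d\log Q)$ bits, so this integer can be computed in
polynomial time. Dividing it repeatedly by $Q$, with remainders in
$\{-H,\dots,H\}$, gives the remainders $g_0(T),g_1(T),\dots$.
\end{proof}

\subsection{Deletion algorithm}

The next lemma holds for every choice of $a$.

\begin{lemma}\label{stop}
If $g_k(T)\neq0$, and $g_k(T\setminus\{j\})=0$ for all $j\in T$, then $T$ is a
common base and $w(T)=k$.
\end{lemma}

\begin{proof}
Each $B\subseteq T$ misses exactly $|T|-r$ elements of $T$, so
\begin{equation}\label{count}
\sum_{j\in T}g_k(T\setminus\{j\})=(|T|-r)\,g_k(T).
\end{equation}
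Hence $|T|=r$. The only possible term of $g_k(T)$ is then $B=T$, so $c_T\ne0$
and $w(T)=k$.
\end{proof}

\begin{theorem}\label{main}
Fix $d$. There is a randomized algorithm that, given $M_1$, $M_2$,
$W\in\Z^{d\times n}$ and a comparison oracle for an arbitrary
$f:\R^d\to\R$, returns a common base that maximizes (or, as desired,
minimizes) $f(W(B))$ with probability at least $1/2$. Its running time is
polynomial in $n$, $\max|W_{ij}|$ and the binary length of $M_1,M_2$.
\end{theorem}

\begin{proof}
The algorithm has three steps.
\begin{enumerate}
\item Draw $a_1,\dots,a_n$ independently and uniformly from
$\{1,\dots,2n\}$.\footnote{To do this with fair bits, first append zero columns
to $M_1$, $M_2$ and $W$ until $n$ is a power of two.}
\item Among the $k$ with $g_k(N)\ne0$, choose one with the best value
$f(u(k))$.\footnote{If there is no such $k$, the run has failed. So that the
output is always a common base, return one found by the ordinary
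polynomial-time matroid intersection algorithm \cite[Chapter 41]{Schrijver}.}
\item Set $T:=N$. While some $j\in T$ has $g_k(T\setminus\{j\})\ne0$, delete
one such $j$ from $T$. Return $T$.
\end{enumerate}
It applies Lemma \ref{digits} at most $n^2+1$ times. By Lemma \ref{stop}, it
returns a common base $T$ with $W(T)=u(k)$.

Let $B^*$ be an optimal common base and $k^*:=w(B^*)$. By the choice in Step~2,
the output is optimal whenever $g_{k^*}(N)\neq0$. As a polynomial in
$a_1,\dots,a_n$, the sum $g_{k^*}(N)$ is nonzero, since the monomial
$\prod_{j\in B^*}a_j$ has coefficient $c_{B^*}$. Substitute the random values
one at a time. At step $j$ the polynomial has the form $\varphi+a_j\psi$, with
$\varphi,\psi$ polynomials in the later variables. If it is nonzero, at most
one value of $a_j$ turns it into the zero polynomial. So $g_{k^*}(N)=0$ with
probability at most $n\cdot\frac1{2n}=\frac12$.
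\end{proof}

For an example of harmless cancellation, take $M_1=(1,1,-1)$, $M_2=(1,1,1)$,
$W=0$ and $a=\vecone$. Then $g_0(N)=1$ and $g_0(\{2,3\})=g_0(\{1,3\})=0$,
although every singleton is a common base. Step~3 therefore refuses to delete
$1$ or $2$. It deletes $3$, after which either of the other two can go.

\section{Deterministic algorithms for well-described sets}\label{sec:det}

Following \cite{BLOW}, call $\calF$ \emph{well described} if we have a
separation oracle for $\conv(\calF)$ and an integer $\beta$ with
$\vecone^\top x\le\beta$ on $\calF$. We use the oracle only through the theorem
of Gr\"otschel, Lov\'asz and Schrijver \cite[\S\S6.4--6.5]{GLS}: given
$c\in\Z^n$, a vertex of $\conv(\calF)$ maximizing $c^\top x$ can be found in
time polynomial in $n$ and the binary lengths of $\beta$ and $c$. Such a vertex
lies in $\calF$.

A \emph{generalized unary encoding} of $W$ is an expression
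$W=\sum_{l=1}^s\alpha_l\Delta_l$, with $s$ fixed, the integers $\alpha_l$
written in binary, and the matrices $\Delta_l\in\Z^{d\times n}$ written in
unary. In Lemma \ref{list} and Theorems \ref{quasi} and \ref{ray}, $\calF$ is
well described, $d$ is fixed, and $W$ is encoded in this way. There,
polynomial time means polynomial in $n$, $\beta$ and the length of the
encoding.

\subsection{Small linear objectives}

\begin{lemma}\label{list}
A set $\calL\subseteq\calF$ with $W\calF\subseteq\conv(W\calL)$ can be computed
in polynomial time.
\end{lemma}

\begin{proof}
Stack the $\Delta_l$ into a matrix $\Delta$ with $m:=sd$ rows, and put
$R:=1+\beta\max|\Delta_{ij}|$. Then $U:=\Delta\calF$ lies in
$\Z^m\cap[-R,R]^m$. For each of the polynomially many $h\in\Z^m$ with
$\|h\|_\infty\le m!(2R)^m$, put into $\calL$ one maximizer of $h^\top\Delta x$
over $\calF$. As $Wx$ is a linear function of $\Delta x$, it suffices to show
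that every vertex $v$ of $\conv(U)$ lies in $\Delta\calL$.

This is clear if $U=\{v\}$. Otherwise consider the feasible system
\[
(v-u)^\top h\ge1\qquad(u\in U\setminus\{v\}).
\]
Take a basic solution: some of its coordinates solve $Ah'=\vecone$ for a
nonsingular square submatrix $A$ of the coefficient matrix, and the others are
zero. By Cramer's rule, multiplying it by $|\det A|$ gives an integer vector
$h$ with $\|h\|_\infty\le m!(2R)^m$. The only maximizer of $h^\top u$ over $U$
is $v$, so $v\in\Delta\calL$.
\end{proof}

\subsection{Exact algorithm for quasiconvex functions}

A function $f:\R^d\to\R$ is \emph{quasiconvex} if every set
$\{u: f(u)\le t\}$ is convex.

\begin{theorem}\label{quasi}
For quasiconvex $f$, a maximizer of $f(Wx)$ over $\calF$ can be found in
polynomial time.
\end{theorem}

\begin{proof}
Return the best point of $\calL$, and let $t$ be its value. The convex set
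$\{u:f(u)\le t\}$ contains $W\calL$, and hence contains $W\calF$.
\end{proof}

\subsection{Approximation algorithms for ray-concave functions and norms}

A function $f:\R^d_+\to\R$ is \emph{ray-concave} if
$\lambda f(u)\le f(\lambda u)$ for $0\le\lambda\le1$, and
\emph{non-decreasing} if $u\le v$ implies $f(u)\le f(v)$. In each theorem
below, $u^*$ denotes $Wx^*$ for an optimal $x^*\in\calF$.

\begin{theorem}\label{ray}
Let $W\ge0$, and let $f$ be ray-concave and non-decreasing. For the
minimization problem, a point $x\in\calF$ with $f(Wx)\le d\,f(u^*)$ can be
found in polynomial time. If $f$ is the $p$-norm, $1\le p\le\infty$, the factor
$d$ improves to $d^{1/q}$, where $1/p+1/q=1$.
\end{theorem}

\begin{proof}
Return the best point of $\calL$. Write $u^*$ as a weighted average, with
positive weights, of points $v\in W\calL$. These are nonnegative, so they
vanish outside $I:=\{i:u^*_i>0\}$. The average of $\sum_{i\in I}v_i/u_i^*$ is
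$|I|\le d$. Hence some $v$ satisfies $v\le du^*$, and then
$f(v)\le d\,f(v/d)\le d\,f(u^*)$.

Similarly, the average of $\|v\|_1$ is $\|u^*\|_1$. By H\"older's inequality,
some $v$ therefore satisfies
$\|v\|_p\le\|v\|_1\le\|u^*\|_1\le d^{1/q}\|u^*\|_p$.
\end{proof}

In the last theorem, $d$ may vary and $W$ is written in binary.

\begin{theorem}\label{norm}
Let $\calF$ be well described, let $W\ge0$, and let $f$ be a norm with
$C_f\|u\|_\infty\le f(u)\le C^f\|u\|_\infty$, where $C_f>0$. For the
maximization problem, a point $x\in\calF$ with $f(u^*)\le(C^f/C_f)f(Wx)$ can be
found in time polynomial in $d$, $n$, $\beta$ and the binary length of $W$. For
the $p$-norm the factor is $d^{1/p}$.
\end{theorem}

\begin{proof}
For each $i$, find $x^i\in\calF$ maximizing $W_{i\cdot}x$, and return the best
of these $d$ points. If $u_i^*$ is the largest entry of $u^*$, then
\[
f(u^*)\le C^fu^*_i\le C^f\|Wx^i\|_\infty\le(C^f/C_f)\,f(Wx^i).
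\]
For the $p$-norm, take $C_f=1$ and $C^f=d^{1/p}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRTV} Bazgan, C., Ruzika, S., Thielen, C., Vanderpooten, D.: The power
of the weighted sum scalarization for approximating multiobjective optimization
problems. arXiv:1908.01181

\bibitem{BLOW} Berstein, Y., Lee, J., Onn, S., Weismantel, R.: Nonlinear
optimization for matroid intersection and extensions. arXiv:0807.3907 (2008).
Theorem numbers refer to this version. Journal version: Parametric nonlinear
discrete optimization over well-described sets and matroid intersections.
Math. Program. 124, 233--253 (2010)

\bibitem{BO} Berstein, Y., Onn, S.: Nonlinear bipartite matching. Discrete
Optim. 5, 53--65 (2008)

\bibitem{CGM} Camerini, P.M., Galbiati, G., Maffioli, F.: Random
pseudo-polynomial algorithms for exact matroid problems. J. Algorithms 13,
258--273 (1992)

\bibitem{DNNS} Do, A.V., Neumann, A., Neumann, F., Sutton, A.M.: Rigorous
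runtime analysis of MOEA/D for solving multi-objective minimum weight base
problems. arXiv:2306.03409

\bibitem{Edm} Edmonds, J.: Systems of distinct representatives and linear
algebra. J. Res. Nat. Bur. Standards 71B, 241--245 (1967)

\bibitem{GLS} Gr\"otschel, M., Lov\'asz, L., Schrijver, A.: Geometric
Algorithms and Combinatorial Optimization. Springer (1988)

\bibitem{HIMOS} H\"orsch, F., Imolay, A., Mizutani, R., Oki, T., Schwarcz, T.:
Problems on group-labeled matroid bases. arXiv:2402.16259

\bibitem{MVV} Mulmuley, K., Vazirani, U.V., Vazirani, V.V.: Matching is as easy
as matrix inversion. Combinatorica 7, 105--113 (1987)

\bibitem{ORoth} Onn, S., Rothblum, U.G.: Convex combinatorial optimization.
Discrete Comput. Geom. 32, 549--566 (2004)

\bibitem{ORoz} Onn, S., Rozenblit, M.: Convex integer optimization by
constantly many linear counterparts. arXiv:1208.5639

\bibitem{SY} Sato, R., Yamaguchi, Y.: Exact matching in matrix multiplication
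time. arXiv:2508.04081

\bibitem{Schrijver} Schrijver, A.: Combinatorial Optimization: Polyhedra and
Efficiency. Springer (2003)

\bibitem{Sch} Schwartz, J.T.: Fast probabilistic algorithms for verification of
polynomial identities. J. ACM 27, 701--717 (1980)

\end{thebibliography}

\end{document}
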